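\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of the Lagrangian a~priori estimate for free-surface 3D Euler flow with $H^{2+\delta}$ vorticity near the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the a~priori estimate of Kukavica and O\.za\'nski for the three-dimensional free-surface Euler equations in Lagrangian coordinates. The initial velocity is in $H^{2.5+\delta}$, its curl is in $H^{2+\delta}$ near the free boundary, and the Rayleigh--Taylor condition holds. The tangential estimate reduces to one energy identity for Alinhac's good unknowns, with the cutoff as a weight, and to one elementary commutator bound.
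\end{abstract}

\section{Introduction}

This note concerns the incompressible Euler equations
\begin{equation}\label{euler}
\p_t u+(u\cdot\na)u+\na p=0,\qquad \dv u=0
\end{equation}
for a horizontally periodic layer of fluid. The layer rests on the plane $\Gamma_0=\{x_3=0\}$, where $u_3=0$. Its upper surface moves with the fluid, satisfies $p=0$, and starts from $\Gamma_1=\{x_3=1\}$. The initial velocity is $u_0$, and we assume the Rayleigh--Taylor condition
\begin{equation}\label{RT}
\p_3p(x,0)\le -b\qquad\text{for }x\in\Gamma_1,
\end{equation}
with a fixed $b>0$.

Ebin \cite{E} showed that the problem can be ill-posed without such a sign condition. Wu \cite{W1,W2} proved local well-posedness in Sobolev spaces for irrotational flows. For flows with vorticity, a~priori estimates are due to Christodoulou and Lindblad \cite{ChL}, and solutions were constructed in \cite{Lin2,CS,ZZ}. In Eulerian variables, the range $H^s$ with $s>2.5$ was reached in \cite{WZZZ}; see also \cite{IPTT}.

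In Lagrangian variables, Kukavica, Tuffaha, and Vicol \cite{KTV} treated $u_0\in H^{2.5+\delta}$ with $\curl u_0\in H^{2+\delta}$. Kukavica and O\.za\'nski \cite{KO} then obtained an a~priori estimate in which the second assumption is needed only near $\Gamma_1$. That estimate is the starting point of the construction of solutions in \cite{AKOT}, where it is quoted as a lemma. We know of no proof of it other than the one in \cite{KO}.

Our purpose is to give a simpler one. The longest part of \cite{KO} is the tangential estimate. There the equations are localized with a second cutoff and differentiated, and the result is split in three successive rounds. The pieces are handled by two Kato--Ponce inequalities, integrations by parts of fractional order, and a higher-order bound on the cofactor matrix. We do not localize the equations in this step. Alinhac's good unknowns satisfy the linearized Euler system exactly, up to the remainder in the Leibniz rule; see \eqref{lin}. One weighted integration by parts then gives the energy identity \eqref{energy}, each term of which is bounded directly. We also treat the pressure and the acceleration together, as a first-order system. Its boundary conditions are homogeneous, so they are unchanged by $\p_t$ and by the cutoff, and all the pressure bounds follow from one constant-coefficient inequality.

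Several ingredients are borrowed. The division into div-curl, pressure, and tangential estimates, and the use of the differentiated Cauchy invariance, follow \cite{KTV,KO}. The good unknown is due to Alinhac \cite{A}. It was applied to free surfaces in \cite{MR} and, in Lagrangian coordinates with derivatives of integer order, in \cite{GW,GLZ}. The energy is that of the linearized problem, as in \cite{ChL,Lin1}. Lemma~\ref{lem_comm} is an elementary estimate of the type studied in \cite{KPV,Li}. Our contribution is the arrangement that makes these tools suffice at fractional order under a localized hypothesis. The only results used without proof are the basic properties of Sobolev spaces and the classical estimates for the Laplacian in a flat slab.

Section~\ref{sec_prelim} contains the statement of the theorem and the tools. The proof occupies Section~\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

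\subsection{Lagrangian setting and the main theorem}

Let $\Omega=\TT^2\times(0,1)$, where we take the period to be $2\pi$, and write $\|\cdot\|_r$ for the norm of $H^r(\Omega)$. Repeated indices are summed. Let $\eta$ be the particle map, and let $v=u\circ\eta$ and $q=p\circ\eta$. We set
\[
\zeta=\eta-x,\qquad (\na\eta)_{ik}=\p_k\eta_i,\qquad a=(\na\eta)^{-1},\qquad D_i=a_{ki}\p_k .
\]
Thus $D$ is the Eulerian gradient, and the problem takes the form
\begin{equation}\label{lagr}
\begin{gathered}
\zeta_t=v,\qquad v_t+Dq=0,\qquad D\cdot v=0\qquad\text{in }\Omega,\\
v_3=0\ \text{ on }\Gamma_0,\qquad q=0\ \text{ on }\Gamma_1,\qquad \zeta(0)=0,\qquad v(0)=u_0 .
\end{gathered}
\end{equation}
Fix $\delta>0$ and a function $\chi=\chi(x_3)\in C^\infty([0,1])$ with $\chi(1)=1$. Put
\[
s=2.5+\delta,\qquad \omega_0=\curl u_0,\qquad M=1+\|u_0\|_s+\|\chi\omega_0\|_{s-1/2}.
\]

\begin{thm}[{\cite[Theorem~1]{KO}}]\label{thm_main}
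There exist $\tau,C>0$, depending only on $M$ and on the fixed parameters $\delta,\chi,b$, with the following property. Every $C^\infty$ solution of \eqref{lagr} on $\overline\Omega\times[0,T_*)$ that obeys \eqref{RT} satisfies
\[
\|v\|_{2.5+\delta}+\|q\|_{2.5+\delta}+\|\chi q\|_{3+\delta}+\|\chi\eta\|_{3+\delta}\le C
\qquad\text{for }t\in[0,\tau]\cap[0,T_*).
\]
\end{thm}

Since $\eta$ is not periodic, the norm of $\chi\eta$ is taken over a period cell, and it suffices to bound $\|\chi\zeta\|_{3+\delta}$. The admissible $\chi$ include all the cutoffs of \cite{KO}, as well as $\chi\equiv1$. From now on, constants implicit in $\lec$ depend only on $\delta,\chi,b$.

\subsection{Product and commutator estimates}

We use the trace theorem, the equivalence $\|f\|_{r+1}\simeq\|f\|_r+\|\na f\|_r$ for $r\ge0$, and the product estimate
\begin{equation}\label{prod}
\|fg\|_r\lec\|f\|_{s-1}\|g\|_r,\qquad 0\le r\le s-1 .
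\end{equation}
The last follows by interpolation, since $H^{s-1}$ is an algebra contained in $L^\infty$. Define
\[
\Lambda=(-\p_1^2-\p_2^2)^{1/2},\qquad S=\Lambda^s,\qquad R(f,g)=S(fg)-fSg-gSf .
\]
The operator $\Lambda^\alpha$ maps $H^{r+\alpha}$ to $H^r$ for $r,\alpha\geq0$. The operator $S$ annihilates constants and commutes with $\chi$. Hence
\begin{equation}\label{Rchi}
R(1,g)=0,\qquad \chi R(f,g)=R(\chi f,g)=R(f,\chi g).
\end{equation}

\begin{lemma}\label{lem_comm}
For smooth real functions $f,g,h$ on $\overline\Omega$ and $\gamma\in\{0,1/2\}$,
\[
\Bigl|\int_\Omega R(f,g)\,h\Bigr|\lec\|f\|_{s-1/2}\,\|g\|_{s-1/2-\gamma}\,\|h\|_\gamma .
\]
\end{lemma}

\begin{proof}
For $f=\sum_{k\in\mathbb Z^2}f_k(x_3)e^{ik\cdot(x_1,x_2)}$, let $f^\sharp$ be the function with coefficients $|f_k(x_3)|$. If $\alpha\in\{0,1/2,1\}$, then
\[
\|f\|_\alpha^2\simeq\sum_k\bigl((1+|k|)^{2\alpha}\|f_k\|^2_{L^2(0,1)}+\|f_k\|^2_{H^\alpha(0,1)}\bigr).
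\]
Taking the modulus does not increase the $H^\alpha(0,1)$ norm (for $\alpha=1/2$, use the Gagliardo seminorm). Thus, by the Sobolev embedding,
\begin{equation}\label{sharp}
\|f^\sharp\|_{L^{6/(3-2\alpha)}}\lec\|f^\sharp\|_\alpha\lec\|f\|_\alpha .
\end{equation}
By symmetry and the mean value theorem in the case $|l|\le|k|$, the symbol of $R$ satisfies
\[
\bigl||k+l|^s-|k|^s-|l|^s\bigr|\lec|k|^{s-1}|l|+|k||l|^{s-1}.
\]
Parseval's identity on each horizontal slice therefore gives
\[
\Bigl|\int_\Omega R(f,g)\,h\Bigr|\lec\int_\Omega(\Lambda^{s-1}f)^\sharp(\Lambda g)^\sharp h^\sharp+\int_\Omega(\Lambda f)^\sharp(\Lambda^{s-1}g)^\sharp h^\sharp .
\]
Apply H\"older's inequality and \eqref{sharp}, with the orders $(1/2,\,1-\gamma,\,\gamma)$ in the first integral and $(1,\,1/2-\gamma,\,\gamma)$ in the second. Each triple has sum $3/2$, as H\"older's inequality requires. Since $s-1/2\ge2$, the claim follows.
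\end{proof}

\subsection{Elliptic estimates in the slab}

For real $r\ge2$ we have the classical estimate \cite[Chapter~2]{LM}
\begin{equation}\label{lap}
\|\phi\|_r\lec_r\|\phi\|_0+\|\Delta\phi\|_{r-2}+N_0+N_1,
\end{equation}
where each $N_j$ may be chosen as either $\|\phi\|_{H^{r-1/2}(\Gamma_j)}$ or $\|\p_3\phi\|_{H^{r-3/2}(\Gamma_j)}$. The term $\|\phi\|_0$ can be omitted if the first choice is made on $\Gamma_1$. We need two standard consequences, the second of which is the div-curl estimate (cf.~\cite{BB}).

\begin{lemma}\label{lem_ell}
Let $r\in\{s,s+1/2\}$. Let $X$ be a smooth vector field with $X_3=0$ on $\Gamma_0$, and let $\phi$ be a smooth function with $\phi=0$ on $\Gamma_1$. Then
\begin{align}
\|X\|_{r-1}+\|\phi\|_r&\lec\|X+\na\phi\|_{r-1}+\|\dv X\|_{r-2},\label{ell1}\\
\|X\|_r&\lec\|X\|_0+\|\dv X\|_{r-1}+\|\curl X\|_{r-1}+\|\Lambda^{r-1/2}X_3\|_{L^2(\Gamma_1)}.\label{ell2}
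\end{align}
\end{lemma}

\begin{proof}
With $Y=X+\na\phi$, we have $\Delta\phi=\dv Y-\dv X$ in $\Omega$ and $\p_3\phi=Y_3$ on $\Gamma_0$. So \eqref{ell1} follows from \eqref{lap}. For \eqref{ell2}, write $\Delta X=\na\dv X-\curl\curl X$. First apply \eqref{lap} to $X_3$ with Dirichlet data, noting that $\int_{\Gamma_1}X_3=\int_\Omega\dv X$. Then apply it to $X_1$ and $X_2$ with the Neumann data $\p_3X_1=\p_1X_3+(\curl X)_2$ and $\p_3X_2=\p_2X_3-(\curl X)_1$.
\end{proof}

\subsection{Identities for the particle map}

The condition $D\cdot v=0$ gives $\det\na\eta=1$. Hence the entries of $a$ are cofactors of $\na\eta$, and the Piola identity $\p_ka_{ki}=0$ holds. Differentiating $a\na\eta=I$ in time and $\det\na\eta=1$ in space, we get
\begin{equation}\label{jacobi}
a_t=-a(\na v)a,\qquad D\cdot\p_l\zeta=0 .
\end{equation}
The operators $D_i$ commute with each other, being coordinate derivatives in the Eulerian variables, and
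\begin{equation}\label{chain}
\p_kf=\p_k\eta_i\,D_if .
\end{equation}
In particular, $(\na\eta)^Tv_t=-\na q$.

Consider the antisymmetric form $B(X,Y)=\na X_m\times\na Y_m$, for which $B(X,x)=\curl X$. We have $\p_tB(v,\eta)=B(v_t,\eta)=\curl((\na\eta)^Tv_t)=0$, which is the Cauchy invariance. Applying $\p_l$ to it yields $B(\p_lv,\eta)=\p_l\omega_0+B(\p_l\zeta,v)$, and so $\p_tB(\p_l\zeta,\eta)=\p_l\omega_0+2B(\p_l\zeta,v)$. Thus
\begin{equation}\label{cauchy}
B(v,\eta)=\omega_0,\qquad B(\p_l\zeta,\eta)=t\,\p_l\omega_0+2\int_0^tB(\p_l\zeta,v)\,\dd t' .
\end{equation}

\section{Proof of the main result}\label{sec_proof}

We use a continuity argument. Let $K\ge1$, and suppose that
\begin{equation}\label{boot}
\|v\|_s+\|\chi\zeta\|_{s+1/2}\le K\qquad\text{on }[0,T],
\end{equation}
where $T<T_*$ and $T\le\tau$. Here $\tau\in(0,1]$ will be decreased finitely many times, in a way that depends only on $K,\delta,\chi,b$. We write $C_K$ for any constant depending only on these four quantities.

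Section~\ref{sec_divcurl} reduces the left side of \eqref{boot} to two tangential norms. Section~\ref{sec_pressure} bounds the pressure, and Section~\ref{sec_tan} uses this to bound the tangential norms. In Section~\ref{sec_final} we choose $K$ and recover \eqref{boot} with $K/2$ in place of $K$.

Since $\zeta_t=v$, and $a-I$ is a polynomial in $\na\zeta$ without a constant term, \eqref{prod} and \eqref{boot} give
\begin{equation}\label{small}
\|\zeta\|_s+\|a-I\|_{s-1}\le C_Kt,\qquad
\|\chi\na\zeta\|_{s-1/2}+\|\chi\na^2\zeta\|_{s-3/2}\le C_K .
\end{equation}
The second bound is obtained by commuting $\chi$ with the derivatives, which produces terms controlled by $\|\zeta\|_s$.

\subsection{Div-curl estimates}\label{sec_divcurl}

The goal of this section is the inequality
\begin{equation}\label{divcurl}
\|v\|_s+\|\chi\zeta\|_{s+1/2}\lec M+\|v\|_0+\|\chi Sv\|_0+\|S\zeta_3\|_{L^2(\Gamma_1)}+C_Kt .
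\end{equation}
Both $X=v$ and $X=\p_l\zeta$ satisfy $D\cdot X=0$, and hence
\[
\dv X=(\delta_{ki}-a_{ki})\p_kX_i,\qquad \curl X=B(X,\eta)-B(X,\zeta).
\]
We insert \eqref{cauchy} and use \eqref{prod} and \eqref{small}. For $X=v$ we estimate in $H^{s-1}$. For $X=\p_l\zeta$ we multiply by $\chi$, place it on the factor $\na\p_l\zeta$ in each product, and estimate in $H^{s-3/2}$. Since $\|\omega_0\|_{s-1}+\|\chi\na\omega_0\|_{s-3/2}\lec M$, the result is
\[
\|\dv v\|_{s-1}+\|\curl v\|_{s-1}+\|\chi\na\dv\zeta\|_{s-3/2}+\|\chi\na\curl\zeta\|_{s-3/2}\lec M+C_Kt .
\]
Up to $C\|\zeta\|_s\le C_Kt$, the last two terms on the left control the $H^{s-1/2}$ norms of $\dv(\chi\zeta)$ and $\curl(\chi\zeta)$. As $v_3=\zeta_3=0$ on $\Gamma_0$, we may apply \eqref{ell2} to $v$ and to $\chi\zeta$, which gives
\[
\|v\|_s+\|\chi\zeta\|_{s+1/2}\lec M+\|v\|_0+\|\Lambda^{s-1/2}v_3\|_{L^2(\Gamma_1)}+\|S\zeta_3\|_{L^2(\Gamma_1)}+C_Kt .
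\]
Finally,
\[
\|\Lambda^{s-1/2}v_3\|^2_{L^2(\Gamma_1)}=2\int_\Omega S(\chi v_3)\,\Lambda^{s-1}\p_3(\chi v_3)\lec\|\chi Sv\|_0\|v\|_s,
\]
and \eqref{divcurl} follows by Young's inequality.

\subsection{Pressure estimates}\label{sec_pressure}

Next we prove that
\begin{equation}\label{pressure}
\|q\|_s+\|v_t\|_{s-1}+\|q_t\|_s+\|\chi q\|_{s+1/2}+\|\chi v_t\|_{s-1/2}\le C_K .
\end{equation}
By \eqref{lagr} and \eqref{jacobi},
\begin{equation}\label{system}
v_t+Dq=0,\qquad D\cdot v_t=\rho:=D_iv_j\,D_jv_i,
\end{equation}
and $\|\rho\|_{s-1}\le C_K$. Each of the pairs $(X,\phi)=(v_t,q)$, $(v_{tt},q_t)$, $(\chi v_t,\chi q)$ satisfies the boundary conditions of Lemma~\ref{lem_ell}.

If $r=s$, replacing $\na$ by $D$ on the right side of \eqref{ell1} costs at most $C_Kt(\|X\|_{s-1}+\|\phi\|_s)$, by \eqref{prod} and \eqref{small}. For small $\tau$ this is absorbed, and
\[
\|X\|_{s-1}+\|\phi\|_s\lec\|X+D\phi\|_{s-1}+\|D\cdot X\|_{s-2}.
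\]
The pair $(v_t,q)$ now gives the first two bounds in \eqref{pressure}. For the pair $(v_{tt},q_t)$ we have
\[
v_{tt}+Dq_t=-a_t^T\na q,\qquad D\cdot v_{tt}=\rho_t-\p_ta_{ki}\,\p_k\p_tv_i .
\]
The first right side is bounded by $C_K$ in $H^{s-1}$. The second is a polynomial in $a$, $\na v$, and $\na v_t$ of degree one in $\na v_t$, so it is bounded by $C_K$ in $H^{s-2}$. This gives the third bound.

For $(X,\phi)=(\chi v_t,\chi q)$, the identities $(\na\eta)^Tv_t=-\na q$ and \eqref{system} yield
\[
X+\na\phi=q\na\chi-(\na\zeta)^TX,\qquad
\dv X=\chi\rho+v_t\cdot D\chi+(\delta_{ki}-a_{ki})\p_kX_i .
\]
Differentiating the product $(\na\zeta)^TX$ once and using \eqref{prod} with $r=s-3/2$, we get
\[
\|(\na\zeta)^TX\|_{s-1/2}\lec\|\na\zeta\|_{s-1}\|X\|_{s-1/2}+\|\chi\na^2\zeta\|_{s-3/2}\|v_t\|_{s-1}.
\]
Therefore \eqref{ell1} with $r=s+1/2$, together with \eqref{small}, gives
\[
\|X\|_{s-1/2}+\|\phi\|_{s+1/2}\le C_K+C_Kt\|X\|_{s-1/2}.
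\]
Decreasing $\tau$ completes the proof of \eqref{pressure}.

Let $\sigma=-\p_3q|_{\Gamma_1}$. Then $|\sigma_t|\lec\|q_t\|_s$, so by \eqref{RT} and a further decrease of $\tau$,
\begin{equation}\label{sigma}
|\sigma_t|\le C_K,\qquad \sigma\ge b/2\qquad\text{on }\Gamma_1\times[0,T].
\end{equation}

\subsection{Tangential estimates}\label{sec_tan}

It remains to show that
\begin{equation}\label{tan}
\|\chi Sv\|_0+\|S\zeta_3\|_{L^2(\Gamma_1)}\lec M+C_Kt^{1/2}.
\end{equation}
Let $w=aS\zeta$. The good unknown associated with a function $f$ is
\[
\G f=Sf-w\cdot\na f=Sf-S\zeta_i\,D_if,
\]
and we set $V=\G v$ and $Q=\G q$. The map $\G$ commutes with $D$ up to the Leibniz remainder. Indeed, applying $S$ to \eqref{chain} and multiplying by $a_{kj}$ gives
\[
D_jSf=SD_jf+(D_jS\zeta_i)D_if+a_{kj}R(\p_k\zeta_i,D_if).
\]
Subtracting $D_j(S\zeta_i\,D_if)=(D_jS\zeta_i)D_if+S\zeta_i\,D_iD_jf$, we obtain
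\begin{equation}\label{alinhac}
D_j\G f=\G D_jf+a_{kj}R(\p_k\zeta_i,D_if).
\end{equation}

Differentiating $(\na\eta)w=S\zeta$ in time gives $w_t=aV$. Hence $\dv w_t=D\cdot V$ by the Piola identity. Also, $V_t=\G v_t-w_t\cdot\na v$. Applying $\G$ to $v_t+Dq=0$ and to $D\cdot v=0$, and using \eqref{alinhac}, we find
\begin{equation}\label{lin}
\begin{aligned}
\p_tV_j+w_t\cdot\na v_j+D_jQ&=a_{kj}R(\p_k\zeta_i,D_iq),\\
\dv w_t&=a_{kj}R(\p_k\zeta_i,D_iv_j).
\end{aligned}
\end{equation}
On $\Gamma_1$ we have $Sq=\p_1q=\p_2q=0$, so $Q=\sigma w_3$ there. On $\Gamma_0$ we have $S\zeta_3=0$, and the third row $\p_1\eta\times\p_2\eta$ of $a$ is vertical, so $w_3=0$ there.

Define
\[
E=\int_\Omega\chi^2|V|^2+\int_{\Gamma_1}\sigma w_3^2 ,
\]
and test the first equation in \eqref{lin} with $\chi^2V_j$. Since $V\cdot DQ=w_t\cdot\na Q$, the pressure term is
\[
\int_\Omega\chi^2w_t\cdot\na Q=\int_{\Gamma_1}\sigma w_3\,\p_tw_3-\int_\Omega Q\,w_t\cdot\na(\chi^2)-\int_\Omega\chi^2Q\dv w_t .
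\]
Using the second equation in \eqref{lin}, and distributing the factors of $\chi$ by \eqref{Rchi}, we arrive at
\begin{equation}\label{energy}
\begin{aligned}
\frac12\frac{\dd E}{\dd t}={}&\frac12\int_{\Gamma_1}\sigma_tw_3^2-\int_\Omega\chi^2V\cdot(w_t\cdot\na v)+\int_\Omega Q\,w_t\cdot\na(\chi^2)\\
&+\int_\Omega R(\chi\p_k\zeta_i,\chi D_iq)\,\p_tw_k+\int_\Omega R(\chi\p_k\zeta_i,D_iv_j)\,a_{kj}\chi Q .
\end{aligned}
\end{equation}

By \eqref{boot}, \eqref{small}, \eqref{pressure}, and the trace theorem for $\chi\zeta$,
\begin{equation}\label{bounds}
\|V\|_0+\|w_t\|_0+\|Q\|_0+\|S\zeta\|_{L^2(\Gamma_1)}+\|\chi Q\|_{1/2}\le C_K .
\end{equation}
For the last term we used $\chi Q=S(\chi q)-(aS(\chi\zeta))\cdot\na q$ and \eqref{prod}. The first three integrals in \eqref{energy} are thus at most $C_K$, by \eqref{sigma} and the $L^\infty$ bounds on $a$ and $\na v$. For the other two we apply Lemma~\ref{lem_comm}, with $\gamma=0$ and $\gamma=1/2$ respectively. Since $Dq=-v_t$, their sum is at most a constant times
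\[
\|\chi\na\zeta\|_{s-1/2}\bigl(\|\chi v_t\|_{s-1/2}\|w_t\|_0+\|Dv\|_{s-1}\|a\|_{s-1}\|\chi Q\|_{1/2}\bigr)\le C_K .
\]
As $w(0)=0$, we conclude that $E\le\|\chi Su_0\|_0^2+C_Kt$. Moreover, \eqref{small} and \eqref{bounds} give
\[
\|Sv-V\|_0+\|S\zeta_3-w_3\|_{L^2(\Gamma_1)}\le\|w\cdot\na v\|_0+\|(I-a)S\zeta\|_{L^2(\Gamma_1)}\le C_Kt .
\]
Together with $\sigma\ge b/2$, this proves \eqref{tan}.

\subsection{Final estimates}\label{sec_final}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $N(t)=\|v\|_s+\|\chi\zeta\|_{s+1/2}$. By \eqref{pressure}, we have $\|v\|_0\le M+C_Kt$. Combining this with \eqref{divcurl} and \eqref{tan}, we see that \eqref{boot} implies
\[
N(t)\le C_0M+C_Kt^{1/2}\qquad\text{on }[0,T],
\]
where $C_0\ge1$ depends only on $\delta,\chi,b$. Choose $K=4C_0M$, and decrease $\tau$ so that $C_K\tau^{1/2}\le K/4$. Then \eqref{boot} implies $N\le K/2$ on $[0,T]$. Since $N$ is continuous and $N(0)\le M<K$, it cannot reach the value $K$ on $[0,\tau]\cap[0,T_*)$. This bounds $\|v\|_s$ and $\|\chi\eta\|_{s+1/2}$ on that interval, and \eqref{pressure} bounds $\|q\|_s$ and $\|\chi q\|_{s+1/2}$.
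\end{proof}

\begin{thebibliography}{WZZZ}
\small
\bibitem[A]{A} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem[AKOT]{AKOT} M.~S.~Aydin, I.~Kukavica, W.~S.~O\.za\'nski, and A.~Tuffaha, \emph{Construction of the free-boundary 3D incompressible Euler flow under limited regularity}, arXiv:2307.02201.

\bibitem[BB]{BB} J.~P.~Bourguignon and H.~Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal. 15 (1974), 341--363.

\bibitem[ChL]{ChL} D.~Christodoulou and H.~Lindblad, \emph{On the motion of the free surface of a liquid}, Comm. Pure Appl. Math. 53 (2000), 1536--1602.

\bibitem[CS]{CS} D.~Coutand and S.~Shkoller, \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. 20 (2007), 829--930.

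\bibitem[E]{E} D.~G.~Ebin, \emph{The equations of motion of a perfect fluid with free boundary are not well posed}, Comm. Partial Differential Equations 12 (1987), 1175--1201.

\bibitem[GLZ]{GLZ} X.~Gu, C.~Luo, and J.~Zhang, \emph{Zero surface tension limit of the free-boundary problem in incompressible magnetohydrodynamics}, arXiv:2109.05400.

\bibitem[GW]{GW} X.~Gu and Y.~Wang, \emph{On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations}, arXiv:1609.07013.

\bibitem[IPTT]{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru, and M.~A.~Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.

\bibitem[KPV]{KPV} C.~E.~Kenig, G.~Ponce, and L.~Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

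\bibitem[KO]{KO} I.~Kukavica and W.~S.~O\.za\'nski, \emph{Local-in-time existence of free-surface 3D Euler flow with $H^{2+\delta}$ initial vorticity in a neighborhood of the free boundary}, arXiv:2106.13961.

\bibitem[KTV]{KTV} I.~Kukavica, A.~Tuffaha, and V.~Vicol, \emph{On the local existence and uniqueness for the 3D Euler equation with a free interface}, Appl. Math. Optim. 76 (2017), 535--563.

\bibitem[Li]{Li} D.~Li, \emph{On Kato--Ponce and fractional Leibniz}, Rev. Mat. Iberoam. 35 (2019), 23--100.

\bibitem[Lin1]{Lin1} H.~Lindblad, \emph{Well-posedness for the linearized motion of an incompressible liquid with free surface boundary}, Comm. Pure Appl. Math. 56 (2003), 153--197.

\bibitem[Lin2]{Lin2} H.~Lindblad, \emph{Well-posedness for the motion of an incompressible liquid with free surface boundary}, Ann. of Math. 162 (2005), 109--194.

\bibitem[LM]{LM} J.-L.~Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, 1972.

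\bibitem[MR]{MR} N.~Masmoudi and F.~Rousset, \emph{Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations}, Arch. Ration. Mech. Anal. 223 (2017), 301--417.

\bibitem[WZZZ]{WZZZ} C.~Wang, Z.~Zhang, W.~Zhao, and Y.~Zheng, \emph{Local well-posedness and break-down criterion of the incompressible Euler equations with free boundary}, arXiv:1507.02478.

\bibitem[W1]{W1} S.~Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997), 39--72.

\bibitem[W2]{W2} S.~Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. 12 (1999), 445--495.

\bibitem[ZZ]{ZZ} P.~Zhang and Z.~Zhang, \emph{On the free boundary problem of three-dimensional incompressible Euler equations}, Comm. Pure Appl. Math. 61 (2008), 877--940.
\end{thebibliography}

\end{document}
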